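\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\x}{\mathrm{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\tmld}{\mathcal{T}_{m,l+1}^{\delta}}

\begin{document}

\title{The Spectral Tur\'an Number of a Fixed Tree and Moore Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree of order $m$ whose smaller partite set has $l+1\ge2$ vertices and minimum degree $\delta\ge 2$. Desai, Kaul and Kudarzi located the spectral Tur\'an number $\spex(n,T)$ in an interval of length about $1/2$, and within $O(n^{-1})$ for a special class of trees. We determine $\spex(n,T)$ within $O(n^{-3/2})$ for every such tree, in terms of a constant of degree--diameter type, and we describe the extremal graphs for $n\ge 2000m^3$. We evaluate the constant for $\delta\in\{2,3,4,5,6,8\}$ and asymptotically for large $\delta$. For $\delta=58$ its value decides whether a Moore graph of degree $57$ exists. Our results disprove a conjecture of Desai, Kaul and Kudarzi and establish a corrected form of it. We also lower the order from which the extremal graphs are known to contain $K_{l,n-l}$ from $m^{O(l)}$ to $O(m^2l)$, and show that a cubic threshold is necessary.
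\end{abstract}

\section{Introduction}

The Tur\'an number of a graph $F$ is the maximum size of an $F$-free graph of order $n$. For a tree of order $m$, Erd\H{o}s and S\'os conjectured that it is at most $(m-2)n/2$. This was proved recently (see \cite{Wood}), so the leading term of the Tur\'an number does not depend on the shape of the tree.

The spectral version of the problem, put forward by Nikiforov \cite{Nik}, is much more sensitive to that shape. Write $\lambda(G)$ for the spectral radius of the adjacency matrix of $G$. Let $\spex(n,F)$ be the maximum of $\lambda(G)$ over all $F$-free graphs $G$ of order $n$, and let $\SPEX(n,F)$ be the set of graphs attaining it.

\subsection{Spectral extremal problems for trees}

Let $S_{n,k}=K_k\vee\overline K_{n-k}$, where $\vee$ denotes the join, and let $S^+_{n,k}$ be $S_{n,k}$ with one more edge. Confirming a conjecture of Nikiforov, Cioab\u a, Desai and Tait \cite{CDT} proved that for $k\ge2$ and large $n$ these two graphs maximize $\lambda$ among the graphs that miss some tree of order $2k+2$ and $2k+3$, respectively. They asked for the value of $\spex(n,T)$ for an individual tree $T$.

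Following \cite{DKK}, we write $T\in\tmld$ if $T$ has order $m$ and partite sets $A,B$ with $l+1=|A|\le|B|$, and $\delta$ is the least degree of a vertex of $A$. We always assume $l\ge1$, which only excludes stars. Let $S_\delta=K_{1,\delta-1}$, and let $f(r,n)$ be the larger root $\xi$ of
\[(\xi-l+1)(\xi-r)=l(n-l).\]
This is the spectral radius of the join of $K_l$ with an $r$-regular graph of order $n-l$.

Fang, Lin, Shu and Zhang \cite{FLSZ} showed that every graph in $\SPEX(n,T)$ contains $K_{l,n-l}$ when $n$ is large. They reduced the case $\delta=1$ to a problem on $l$ vertices, settled the case of spiders, and left the determination of $\SPEX(n,T)$ for $\delta\ge2$ as a problem. The best general bounds we know for that problem are due to Desai, Kaul and Kudarzi.

\begin{thm}[{\cite[Theorems 2 and 3]{DKK}}]\label{thm:DKK}
Let $T\in\tmld$ with $\delta\ge2$. There is $N\le m^{O(l)}$ such that $f(\delta-2,n)\le\spex(n,T)\le f(\delta-1,n)$ for $n>N$. If moreover $T\subseteq\overline K_l\vee mS_\delta$, then
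\[\spex(n,T)\le f(\delta-2,n)+\frac{2(m-1)((\delta-1)^2+1)}{n}.\]
\end{thm}

The first two bounds differ by $1/2+o(1)$. For the trees not covered by the second statement, the following was proposed.

\begin{conj}[{\cite[Conjecture 4]{DKK}}]\label{conj}
If $T\not\subseteq\overline K_l\vee mS_\delta$, then $\spex(n,T)=f(\delta-1,n)+O(n^{-1})$.
\end{conj}

\subsection{Two further parameters and our problem}

We want to decide, for every tree with $\delta\ge2$, where $\spex(n,T)$ lies between these bounds. Throughout we put
\[d=\delta-1,\qquad p=n-l.\]
The set $A$ is one vertex too large for the small side of $K_{l,p}$. Our first parameter describes the ways of trading a part of $A$ for a smaller part of $B$.

\begin{definition}
Let $T\in\tmld$ with $\delta\ge2$. An \emph{exchange} is a pair $(P,Q)$ with $P\subseteq A$, $Q\subseteq B$ and $|Q|<|P|$, such that $T[P\cup Q]$ is connected and every vertex of $P$ has at most $d$ neighbors outside $Q$. Its \emph{core} is the forest $T[(A\setminus P)\cup Q]$, which has at most $l$ vertices. Its \emph{cost} is the number of vertices of $P$ with exactly $d$ neighbors outside $Q$. Let $\kappa=\kappa(T)$ be the least cost of an exchange, with $\kappa=\infty$ if there is no exchange.
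\end{definition}

\begin{remark}\label{rem:cost}
In an exchange every vertex of $P$ has a neighbor in $Q$, and $T[P\cup Q]$ has at most $2|P|-2$ edges. So at least two vertices of $P$ have exactly one neighbor in $Q$. These have degree $\delta$ and contribute to the cost. Hence $2\le\kappa\le l+1$ whenever $\kappa$ is finite, and $\kappa=\infty$ if only one vertex of $A$ has degree $\delta$.
\end{remark}

The second parameter does not refer to the tree.

\begin{definition}
For $d,k\ge1$, let $M_d(k)$ be the largest possible number of vertices of degree $d$ in a graph of maximum degree at most $d$ that has no $k+1$ vertex-disjoint copies of $K_{1,d}$.
\end{definition}

Thus $M_d(1)$ counts vertices that are pairwise within distance two, as in the degree--diameter problem. One family of trees needs separate treatment.

\begin{definition}
A tree $T\in\tmld$ with $\delta\ge2$ is \emph{centered} if some vertex is adjacent to all of $A$, exactly two vertices of $A$ have degree $\delta$, and no vertex of $A$ has degree $\delta+1$. It is \emph{exceptional} if in addition $l$ is even and $\delta>l$.
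\end{definition}

\noindent\textbf{Related Work.} Byrne, Desai and Tait \cite{BDT} gave conditions under which spectral extremal graphs also have the most edges among the $F$-free graphs containing $K_{l,n-l}$. Remark~\ref{rem:conj} shows that this conclusion fails for some trees. Good thresholds on $n$ are known in two neighboring problems. Chen, Li, Li, Yu and Zhang \cite{CLLYZ} have a polynomial threshold for the $A_\alpha$ version of the theorem of \cite{CDT} with $0<\alpha<1$, a range that excludes the adjacency matrix. Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} have a linear threshold for even cycles.

\subsection{Outline and discussion of the results}

A graph is \emph{nearly $r$-regular} if all its degrees equal $r$, except that one vertex has degree $r-1$ when $r$ and the order are both odd. For even $l$, let $K_l^-$ be $K_l$ minus a perfect matching, and let $g(n)$ be the larger root of $(\xi-l+2)(\xi-\delta+1)=l(n-l)$. Our main theorem is proved in Section~\ref{sec:spectral}.

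\begin{thm}\label{thm:main}
Let $T\in\tmld$ with $\delta\ge2$, let $n\ge2000m^3$, and let $G\in\SPEX(n,T)$. Then $G=H_1\vee H_2$, where $H_1$ has $l$ vertices and $\Delta(H_2)\le\delta-1$. Let $\varepsilon\in\{0,1\}$ have the parity of $(\delta-1)(n-l)$.
\begin{enumerate}[(i)]
\item If $\kappa=\infty$, then $H_1=K_l$, the graph $H_2$ is nearly $(\delta-1)$-regular, and
\[\spex(n,T)=f(\delta-1,n)-\frac{\varepsilon}{2n}+O(n^{-3/2}).\]
\item Suppose that $\kappa<\infty$ and $T$ is not exceptional. Let $M=M_{\delta-1}(\kappa-1)$, and let $\varepsilon'\in\{0,1\}$ have the parity of $(\delta-2)(n-l)+M$. Then $H_1=K_l$, the graph $H_2$ is $\kappa S_\delta$-free with $2e(H_2)=(\delta-2)(n-l)+M-\varepsilon'$, and
\[\spex(n,T)=f(\delta-2,n)+\frac{M-\varepsilon'}{2n}+O(n^{-3/2}).\]
\item If $T$ is exceptional, then $H_1=K_l^-$, the graph $H_2$ is nearly $(\delta-1)$-regular, and
\[\spex(n,T)=g(n)-\frac{\varepsilon}{2n}+O(n^{-3/2}).\]
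\end{enumerate}
If $\varepsilon=0$ in (i) or (iii), then the error term is zero and every $(\delta-1)$-regular graph $H_2$ of order $n-l$ gives an extremal graph.
\end{thm}

Since $g(n)=f(\delta-2,n)+(\delta-l)/(2\sqrt{ln})+O(n^{-1})$, the value in (iii) is not within $O(n^{-1})$ of either $f(\delta-2,n)$ or $f(\delta-1,n)$. When $\varepsilon=1$ and $n$ is large, Proposition~\ref{prop:chain} identifies $H_2$ in (i) and (iii) apart from a subgraph on at most $2\delta-1$ vertices.

We now make case (ii) explicit. A \emph{Moore graph of degree $d$} is a $d$-regular graph of order $d^2+1$ and diameter at most $2$. For $d=1,2,3,7$ there is exactly one, namely $K_2$, $C_5$, the Petersen graph and the Hoffman--Singleton graph. The only other possible degree is $57$ \cite{HS}.

\begin{thm}\label{thm:moore}
In case (ii) of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}[(a)]
\item For $\delta=2,3,4,5,6,8$ we have $M/(\kappa-1)=2,5,10,15,24,50$, respectively. For these $\delta$, if $\varepsilon'=0$, then $\spex(n,T)$ is the largest root of
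\[\frac{\xi-l+1}{l}=\frac{M}{\xi-\delta+1}+\frac{n-l-M}{\xi-\delta+2}.\]
As $\delta\to\infty$ we have $M=(1-o(1))(\kappa-1)\delta^2$.
\item If a Moore graph of degree $\delta-1$ exists, then $\SPEX(n,T)$ consists exactly of the graphs $K_l\vee(\Gamma_1\cup\dots\cup\Gamma_{\kappa-1}\cup Z)$ of order $n$ in which each $\Gamma_i$ is a Moore graph of degree $\delta-1$ and $Z$ is nearly $(\delta-2)$-regular.
\item For $\delta=58$ we have $M=3250(\kappa-1)$ if a Moore graph of degree $57$ exists, and $M\le3248(\kappa-1)$ otherwise.
\end{enumerate}
\end{thm}

\begin{example}
Let $T$ consist of two copies of $K_{1,\delta}$ sharing one leaf, so that $l=1$ and $\kappa=2$. For $\delta=4$, the extremal graphs are the joins of a vertex with the disjoint union of the Petersen graph and a $2$-regular graph. For $\delta=58$, the tree has $117$ vertices, and $n(\spex(n,T)-f(56,n))$ tends to $1625$ if and only if there is a Moore graph of degree $57$.
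\end{example}

We do not evaluate $M_d(k)$ for every $d$. The example shows that any fully explicit answer to the question of \cite{CDT} must also answer the existence question for Moore graphs.

In Section~\ref{sec:embed} we prove the embedding criterion behind these results.

\begin{thm}\label{thm:embed}
Let $T\in\tmld$ with $\delta\ge2$, let $H_1$ have $l$ vertices, and let $\Delta(H_2)\le\delta-1$.
\begin{enumerate}[(a)]
\item If $T\subseteq H_1\vee H_2$, then $T$ has an exchange whose core embeds in $H_1$ and whose cost $k$ satisfies $kS_\delta\subseteq H_2$.
\item Suppose that the core of an exchange of cost $k$ embeds in $H_1$. Then $T\subseteq H_1\vee mS_\delta$. Also $T\subseteq H_1\vee H_2$, provided that $kS_\delta\subseteq H_2$ and $H_2$ has at least $m\delta$ vertices of degree at least $\delta-2$.
\end{enumerate}
In particular, $\kappa<\infty$ if and only if $T\subseteq K_l\vee mS_\delta$.
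\end{thm}

\begin{remark}\label{rem:conj}
Conjecture~\ref{conj} fails for every $l\ge2$ and $\delta\ge2$. Indeed, a centered tree $T$ has $\kappa=2$ and its only core is $K_{1,l-1}$ (Lemma~\ref{lem:core}). So $T\not\subseteq\overline K_l\vee mS_\delta$, while Theorem~\ref{thm:main} gives $\spex(n,T)=f(\delta-1,n)-1/2+o(1)$. The smallest of these trees has nine vertices, with degrees $2,2,4$ in $A$. By Theorems~\ref{thm:main}(i) and~\ref{thm:embed}, the conjecture becomes true for $\delta\ge2$ when $\overline K_l$ is replaced by $K_l$.

Two possibilities raised in \cite[Section 1.2]{DKK} also occur. First, for an exceptional tree no extremal graph has the form $K_l\vee X$. Second, let $T$ be centered but not exceptional, with $l\ge2$. The join of $\overline K_l$ with a nearly $(\delta-1)$-regular graph is $T$-free, contains $K_{l,n-l}$, and has $n/2-O(1)$ more edges than the graphs in $\SPEX(n,T)$.
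\end{remark}

The cubic threshold comes from the next theorem, proved in Section~\ref{sec:structure}. It allows $\delta=1$. The containment was proved for large $n$ in \cite{FLSZ} and for $n\ge m^{O(l)}$ in \cite{DKK}.

\begin{thm}\label{thm:bip}
If $T\in\tmld$ and $n\ge3000m^2l$, then every graph in $\SPEX(n,T)$ contains $K_{l,n-l}$. On the other hand, for each $l\ge4$ there is $T\in\mathcal T^1_{2l+3,l+1}$ such that no graph in $\SPEX(n,T)$ contains $K_{l,n-l}$ when $2l+3\le n\le l(l-2)^2$.
\end{thm}

So the least threshold for this containment that is valid for all trees of order $m$ is $\Theta(m^3)$. We also obtain a polynomial range for the theorem of \cite{CDT}, which we do not claim to be optimal.

\begin{cor}\label{cor:ES}
Let $k\ge2$, let $(m,G^*)$ be $(2k+2,S_{n,k})$ or $(2k+3,S_{n,k}^+)$, and let $n\ge2000m^3$. Every graph $G\not\cong G^*$ of order $n$ with $\lambda(G)\ge\lambda(G^*)$ contains all trees of order $m$.
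\end{cor}

\subsection{Terminology and notation}

Graphs are finite and simple. We write $F\subseteq G$ if $G$ has a subgraph isomorphic to $F$, and $kF$ for $k$ disjoint copies of $F$. The adjacency matrix, size and maximum degree of $G$ are $A(G)$, $e(G)$ and $\Delta(G)$. A vertex $v$ has degree $d_G(v)$, neighborhood $N(v)$ and closed neighborhood $N[v]$. For vertex sets $X,Y$, not necessarily disjoint, $e(X,Y)$ is the number of adjacent ordered pairs in $X\times Y$. For a vector $\x$ we put $\x(X)=\sum_{v\in X}\x_v$, and $\one$ is the all-ones vector. In estimates as $n\to\infty$, implied constants depend only on $T$.

\section{Embedding results and constructions}\label{sec:embed}

In this section $\delta\ge2$. Since $T$ has no cycle, every exchange $(P,Q)$ has the following property:
\begin{equation}\label{eq:one}
\text{a vertex outside $P\cup Q$ has at most one neighbor in $P\cup Q$.}
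\end{equation}

\subsection{Proof of Theorem~\ref{thm:embed}}

The proof of (a) starts from the count used in \cite[Theorem 6(ii)]{DKK} and in \cite{FLSZ}, and then passes to a single component.

\begin{proof}
(a) Fix an embedding, and let $X$ be the set of vertices of $T$ mapped into $H_1$. Put $P_0=A\setminus X$ and $Q_0=B\cap X$. Then $|Q_0|\le l-|A\cap X|=|P_0|-1$. So some component of $T[P_0\cup Q_0]$ has parts $P\subseteq P_0$ and $Q\subseteq Q_0$ with $|Q|<|P|$.

Let $v\in P$. A neighbor of $v$ outside $Q$ is outside $Q_0$, so it is mapped into $H_2$, as is $v$. There are therefore at most $d$ such neighbors, and $(P,Q)$ is an exchange. By \eqref{eq:one}, the stars formed by the vertices of $P$ with their neighbors outside $Q$ are disjoint. Hence $kS_\delta\subseteq H_2$, where $k$ is the cost.

An edge of the core joins some $u\in Q$ to some $v\in A\setminus P$. Here $v\notin P_0$, since otherwise $v$ would lie in the chosen component. So all non-isolated vertices of the core lie in $X$. As the core has at most $l$ vertices, it embeds in $H_1$.

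(b) Embed the core in $H_1$. By \eqref{eq:one}, the remaining vertices of $T$ induce $k$ disjoint copies of $S_\delta$ together with further disjoint stars, each with at most $d-1$ edges and possibly with none. It suffices to embed this forest in the other side of the join. It clearly embeds in $mS_\delta$.

To embed it in $H_2$, place the $k$ copies of $S_\delta$ first and then the other stars one at a time. At each step fewer than $m$ vertices are in use, so fewer than $m\delta$ closed neighborhoods of $H_2$ contain a used vertex. Thus some vertex of degree at least $d-1$ has an unused closed neighborhood, and the next star fits there.
\end{proof}

\subsection{Dense graphs containing no core}

\begin{lem}\label{lem:core}
\begin{enumerate}[(a)]
\item A centered tree has exactly one exchange. Its cost is $2$ and its core is $K_{1,l-1}$.
\item Suppose that $\kappa(T)<\infty$, and that a graph $H_1$ of order $l$ with at most $l/2$ non-edges contains no core of $T$. Then $l$ is even, $H_1=K_l^-$, and $T$ is centered.
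\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $c$ be adjacent to all of $A$, so that the other vertices of $B$ are leaves. In an exchange $|P|\ge2$, and so $c\in Q$ by connectivity. Also $Q$ contains at least $d_T(v)-\delta$ leaves adjacent to each $v\in P$. Thus $1+\sum_{v\in P}(d_T(v)-\delta)\le|Q|\le|P|-1$, which gives
\[\sum_{v\in P}(d_T(v)-\delta-1)\le-2.\]
The summand is $-1$ for the two vertices of degree $\delta$ and positive for the others. So $P$ consists of these two vertices and $Q=\{c\}$. This pair is an exchange with the stated cost and core.

(b) We use an averaging argument familiar from graph packing \cite{SS}. Let $H_1$ have $j$ non-edges. Since $K_l$ contains every core, $j\ge1$ and $l\ge2$. Let $F$ be the core of an arbitrary exchange $(P,Q)$. A uniformly random injection $V(F)\to V(H_1)$ sends on average $e(F)j/\binom l2$ edges to non-edges, and this number must be at least $1$. As $e(F)\le l-1$ and $j\le l/2$, we get $j=l/2$, and $F$ is a tree of order $l$.

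By \eqref{eq:one}, the vertices of $A\setminus P$ have degree at most $1$ in $F$. Hence $Q$ is a single vertex $c$, the tree $F$ is a star with center $c$, and $|P|=2$. It follows that $c$ is adjacent to all of $A$ and that both vertices of $P$ have degree $\delta$. Since $F\not\subseteq H_1$, the $l/2$ non-edges cover $V(H_1)$, and so $H_1=K_l^-$.

Suppose some $v\in A\setminus P$ has degree at most $\delta+1$, and let $u\ne c$ be a neighbor of $v$. Then $(P\cup\{v\},\{c,u\})$ is an exchange. This is impossible, because we have shown that every exchange has $|Q|=1$. So $T$ is centered.
\end{proof}

\subsection{Graphs with few disjoint stars}

We use a theorem of Cranston and Rabern \cite{CR}: if a connected graph has maximum degree $d\ge3$ and is not a Moore graph, then it can be colored with $d^2-1$ colors so that vertices at distance $1$ or $2$ get different colors. The upper bound in (a) below appears in \cite[Section 4.2]{DKK}.

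\begin{lem}\label{lem:M}
\begin{enumerate}[(a)]
\item We have $k(d+1)\le M_d(k)\le k(d^2+1)$. A graph of maximum degree $d$ with no $k+1$ disjoint copies of $K_{1,d}$ has $k(d^2+1)$ vertices of degree $d$ if and only if those vertices form $k$ components that are Moore graphs.
\item If a Moore graph of degree $d$ exists, then $M_d(k)=k(d^2+1)$. Otherwise $M_d(k)\le k(d^2-1)$.
\item We have $M_4(k)=15k$ and $M_5(k)=24k$. As $d\to\infty$, $M_d(k)=(1-o(1))kd^2$ uniformly in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be as in the definition of $M_d(k)$, and let $D$ be its set of vertices of degree $d$. Call $I\subseteq D$ \emph{scattered} if its vertices are pairwise at distance at least $3$. The condition on $H$ says exactly that scattered sets have size at most $k$.

(a) The graph $kK_{d+1}$ gives the lower bound. The balls of radius $2$ around a maximal scattered set cover $D$, and each has at most $d^2+1$ vertices. This gives the upper bound. If equality holds, then for every maximal scattered set these balls are disjoint, lie in $D$, and have $d^2+1$ vertices. Every vertex of $D$ lies in a maximal scattered set, so $D$ is a union of components. Two vertices of $D$ at distance exactly $3$ would lie in a common maximal scattered set and have intersecting balls. So each of these components has diameter at most $2$ and is a Moore graph. The converse is clear.

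(b) For the first statement take $k$ disjoint Moore graphs. If there is no Moore graph of degree $d$, then $d\ge3$. Applying \cite{CR} to each component that meets $D$ partitions $D$ into $d^2-1$ scattered sets.

(c) Elspas found a $4$-regular graph of order $15$ and a $5$-regular graph of order $24$, both of diameter $2$ (see \cite[Section 1]{CR}). Take $k$ copies and use (b). For large $d$, choose a prime $q\le d-1$ with $q=(1-o(1))d$. The Erd\H{o}s--R\'enyi polarity graph of the projective plane over $\mathbb F_q$ has $q^2+q+1$ vertices, maximum degree $q+1$ and diameter $2$. Attach leaves to raise the degrees of all these vertices to $d$, and take $k$ copies.
\end{proof}

\begin{lem}\label{lem:constr}
Let $\kappa<\infty$ and $p\ge2m^3$, and let $M$ and $\varepsilon'$ be defined as in Theorem~\ref{thm:main}(ii). There is a $\kappa S_\delta$-free graph $H^*$ of order $p$ with $M$ vertices of degree $d$, with $\varepsilon'$ vertices of degree $d-2$, and with all other degrees equal to $d-1$.
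\end{lem}

\begin{proof}
If $d=1$, take $(\kappa-1)K_2$ together with isolated vertices. Let $d\ge2$. Take a graph attaining $M=M_d(\kappa-1)$, and let $D$ be its set of vertices of degree $d$. Keep only the edges meeting $D$ and their ends. At most $M\delta\le l\delta^3\le m^3$ vertices remain. Add isolated vertices to reach order $p$.

Assign to each $v\notin D$ the number $d-1-|N(v)\cap D|\ge0$. Modulo $2$ these numbers sum to $(d-1)(p-M)-dM\equiv\varepsilon'$. Lower the number at one of the new vertices by $\varepsilon'$. The resulting sequence has even sum, maximum at most $d-1$, and at least $d^2$ positive terms. The sum of its $i$ largest terms is at most $i(i-1)$ if $i\ge d$, and at most $(d-1)^2\le d^2-i$ if $i<d$. So the Erd\H{o}s--Gallai inequalities hold, and the sequence is the degree sequence of a graph on the vertices outside $D$. Adding the edges of this graph changes neither the set $D$ nor the closed neighborhoods of its vertices. The result is therefore $\kappa S_\delta$-free.
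\end{proof}

\section{On the spanning bipartite structure of extremal graphs}\label{sec:structure}

Here we prove Theorem~\ref{thm:bip}, and $\delta\ge1$ is arbitrary. The partition into sets $L,R,E$ and the rewiring of one vertex follow \cite{CDT,FLSZ,DKK}. The saving in $n$ comes from integrating the following standard bounds over the level sets of the Perron vector. A slightly sharper form of (b) is in \cite{WA}.

\begin{lem}\label{lem:edges}
Let $G$ be $T$-free and let $X,Y\subseteq V(G)$. Then
\begin{enumerate}[(a)]
\item $e(X,X)\le2m|X|$;
\item $e(X,Y)\le l|Y|+m|X|$ if $X$ and $Y$ are disjoint;
\item $e(X,Y)\le l|Y|+3m|X|$ in all cases.
\end{enumerate}
\end{lem}

\begin{proof}
A graph of minimum degree at least $m$ contains $T$, which gives (a). For (b), work in the bipartite graph between $X$ and $Y$. Repeatedly delete a vertex of $Y$ of degree at most $l$ or a vertex of $X$ of degree at most $m$. If anything remained, we could embed $T$ in it greedily, with $A$ in $X$ and $B$ in $Y$. So every vertex is deleted, and (b) follows. Finally, $e(X,Y)\le e(X,X)+e(X,Y\setminus X)$ gives (c).
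\end{proof}

Let $G$ be a $T$-free graph on a set $V$ of $n\ge m$ vertices. Let $\x$ be a non-negative eigenvector for $\lambda=\lambda(G)$ with largest entry $1$. Let $L$ be a set of $l$ vertices with the largest entries, and put $\eta=l-\x(L)\ge0$. The eigenvalue equation at a vertex of weight $1$ shows that $\x(V)\ge\lambda$. For $s\in[0,1]$ let $X_s=\{v:\x_v>s\}$.

\begin{lem}\label{lem:level}
We have $(\lambda-3m)\,\x(V)\le n(l-\eta)$. In particular, $\lambda(\lambda-3m)\le ln$.
\end{lem}

\begin{proof}
We claim that $e(X_s,V)\le n|X_s\cap L|+3m|X_s|$. This is trivial if $X_s\subseteq L$. Otherwise $L\subseteq X_s$, and it is Lemma~\ref{lem:edges}(c). Hence
\[\lambda\,\x(V)=\sum_{v}d_G(v)\x_v=\int_0^1e(X_s,V)\,ds\le n\,\x(L)+3m\,\x(V).\qedhere\]
\end{proof}

Now assume that $G\in\SPEX(n,T)$ and $n\ge3000m^2l$. Since $K_{l,n-l}$ is $T$-free,
\begin{equation}\label{eq:lam}
\lambda\ge\sqrt{l(n-l)}\ge50ml.
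\end{equation}
Let $R$ be the set of common neighbors of $L$, and let $E=V\setminus(L\cup R)$. We must show that $E$ is empty.

\begin{lem}\label{lem:weights}
We have $\eta\le0.08$ and $|R|\ge m$. Every $v\notin L$ has fewer than $m$ neighbors in $R$ and satisfies $\x_v\le1/5$.
\end{lem}

\begin{proof}
Write $\x(V)=\lambda+\rho$ with $\rho\ge0$. Lemma~\ref{lem:level} and $ln\le\lambda^2+l^2$ give
\[(\lambda-3m)\rho+n\eta\le3m\lambda+l^2\le4m(\lambda-3m).\]
So $\rho\le4m$ and $\lambda\eta\le4m\lambda(\lambda-3m)/n\le4ml$. In particular $\eta\le0.08$. Every vertex of $E$ is a non-neighbor of some vertex of $L$, and therefore
\[\x(E)\le\sum_{u\in L}\bigl(\x(V)-\lambda\x_u\bigr)=l\rho+\lambda\eta\le8ml.\]
Thus $|R|\ge\x(R)\ge\lambda-l-8ml\ge m$. A vertex $v\notin L$ with $m$ neighbors in $R$ would give a copy of $K_{l+1,m}$, which contains $T$. Hence $\lambda\x_v\le l+m+8ml\le10ml$, and $\x_v\le1/5$.
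\end{proof}

\begin{lem}\label{lem:rewire}
Every $v\in E$ satisfies $\x(N(v)\setminus L)\ge0.92\,|L\setminus N(v)|$.
\end{lem}

\begin{proof}
Each entry on $L$ is at least $1-\eta\ge0.92$, so it suffices to show $\x(N(v))\ge\x(L)$. Suppose not, and form $G'$ from $G$ by changing the neighborhood of $v$ to $L$. In a copy of $T$ in $G'$ we could replace $v$ by an unused vertex of $R$, so $G'$ is $T$-free. Also $\x^{\top}A(G')\x\ge\x^{\top}A(G)\x$. As $G$ is extremal, $\x$ must be an eigenvector of $G'$ for $\lambda$. Then $\x(L)=\lambda\x_v=\x(N(v))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Put $\theta=1/(10m)$ and
\[W=\{v\notin L:\x_v>\theta\},\qquad Y=E\setminus W,\qquad h=\sum_{v\in Y}|L\setminus N(v)|\ge|Y|.\]
We have $e(L,Y)=l|Y|-h$. So Lemma~\ref{lem:edges}(b), applied to $L\cup W$ and $Y$, gives
\begin{equation}\label{eq:WY}
e(W,Y)\le h+m(l+|W|).
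\end{equation}
Sum Lemma~\ref{lem:rewire} over $Y$. By Lemmas~\ref{lem:edges}(a) and~\ref{lem:weights},
\begin{equation}\label{eq:h}
0.92h\le0.2\,e(W,Y)+\theta\bigl(e(Y,Y)+e(Y,R)\bigr)\le0.2\,e(W,Y)+0.3h.
\end{equation}
Together, \eqref{eq:WY} and \eqref{eq:h} give $h\le m(l+|W|)$, and hence $e(W,Y)\le2m(l+|W|)$.

Suppose that $W\ne\emptyset$. By Lemma~\ref{lem:edges}(c),
\[\sum_{v\in W}\x(N(v)\cap W)=\int_0^1e(X_s\cap W,W)\,ds\le l|W|+3m\,\x(W).\]
Sum the eigenvalue equation over $W$, and split the neighbors among $L$, $W$, $R\setminus W$ and $Y$. Using $1\le|W|\le10m\,\x(W)$, we obtain
\begin{align*}
\lambda\,\x(W)&\le l|W|+\bigl(l|W|+3m\,\x(W)\bigr)+\theta m|W|+2\theta m(l+|W|)\\
&\le3m\,\x(W)+3l|W|\le33ml\,\x(W).
\end{align*}
This contradicts \eqref{eq:lam}. So $W=\emptyset$, and \eqref{eq:h} gives $h=0$. Hence $E=Y=\emptyset$ and $K_{l,n-l}\subseteq G$.

For the second statement, start with an edge $au$. Attach two leaves to $u$, three leaves to $a$, and $l-2$ paths $ab_ia_i$ to $a$. The resulting tree $T$ has order $2l+3$. Its smaller partite set $A$ consists of $a$, the $a_i$, and the two leaves at $u$, so $T\in\mathcal T^1_{2l+3,l+1}$.

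Adding any edge to $K_{l,p}$ creates a copy of $T$. If the edge is in the large side, place all of $A$ except one leaf in the small side. If it is in the small side, place there the vertex cover $\{a,u,a_1,\dots,a_{l-2}\}$, which spans one edge. It therefore suffices to show that $K_{l,p}$ is not extremal.

The graph $S_{n,l-1}$ is $T$-free, because $T$ has a matching of size $l$. Its spectral radius is the larger root of $\xi^2-(l-2)\xi-(l-1)(p+1)$. At $\xi=\sqrt{lp}$ this polynomial equals $p-(l-1)-(l-2)\sqrt{lp}$, which is negative for $p\le l(l-2)^2$. So $\lambda(S_{n,l-1})>\lambda(K_{l,p})$.
\end{proof}

\section{Spectral extremal theorems}\label{sec:spectral}

\subsection{Proof of Theorem~\ref{thm:main}}

For a graph $H$ and $\xi>\lambda(H)$, put
\[\Lambda_H=(\xi I-A(H))^{-1}=\sum_{i\ge0}\xi^{-i-1}A(H)^i,\qquad w_H=\one^{\top}\Lambda_H\one.\]
For a real number $r<\xi$, let $s$ be the vector with entries $s_v=d_H(v)-r$, and put
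\[\Phi_r(H)=\one^{\top}s+s^{\top}\Lambda_Hs.\]
Part (a) of the next lemma is known. It is a form of the two-part case of the walk formula of Zhang \cite{Zhang}.

\begin{lem}\label{lem:join}
\begin{enumerate}[(a)]
\item For $\xi>\max\{\lambda(H_1),\lambda(H_2)\}$, the numbers $w_{H_1}w_{H_2}-1$ and $\lambda(H_1\vee H_2)-\xi$ have the same sign.
\item $\displaystyle w_H=\frac{|V(H)|}{\xi-r}+\frac{\Phi_r(H)}{(\xi-r)^2}$.
\item If $\Delta(H)\le\Delta<\xi$, then $\displaystyle w_H\le\frac{|V(H)|}{\xi-\Delta}$ and $\displaystyle\frac{\|s\|^2}{\xi+\Delta}\le s^{\top}\Lambda_Hs\le\frac{\|s\|^2}{\xi-\Delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\x$ be the Perron vector of the join, and take $\xi=\lambda(H_1\vee H_2)$. The restriction of $\x$ to $H_1$ is $\x(V(H_2))\Lambda_{H_1}\one$, and symmetrically for $H_2$. Summing entries gives $w_{H_1}w_{H_2}=1$. Both factors are positive and strictly decreasing in $\xi$.

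(b) From $(\xi I-A(H))\one=(\xi-r)\one-s$ we get $\Lambda_H\one=(\one+\Lambda_Hs)/(\xi-r)$. Apply this identity twice.

(c) The eigenvalues of $A(H)$ lie in $[-\Delta,\Delta]$.
\end{proof}

Let $T$, $n$ and $G$ be as in Theorem~\ref{thm:main}. Since $m\ge2l$, Theorem~\ref{thm:bip} gives $G=H_1\vee H_2$ with $|V(H_1)|=l$. As observed in \cite{FLSZ,DKK}, we have $\Delta(H_2)\le d$. Otherwise we could place a vertex of $A$ of degree $\delta$, together with all of $B$, in $H_2$, and the rest of $A$ in $H_1$.

From now on $\Lambda$, $w$ and $\Phi$ are evaluated at $\xi=\lambda=\lambda(G)$. We will use the inequalities
\[m>(l+1)\delta,\qquad\lambda\ge50ml,\qquad\lambda^2\ge lp\ge1000m^3.\]
By Lemma~\ref{lem:join}(a), $w_{H_1}w_{H_2}=1$, and
\begin{equation}\label{eq:ext}
w_{H_1'}w_{H_2'}\le1\quad\text{for every $T$-free join $H_1'\vee H_2'$ of order $n$.}
\end{equation}

\begin{lem}\label{lem:count}
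Let $r\in\{d-1,d\}$ and $\tau\in\{0,1\}$, and let $\mu\ge0$ satisfy $d\mu\le m^3$. Let $H'$ be a graph of order $p$ and maximum degree at most $d$ with $\mu$ vertices of degree $r+1$, with $\tau$ vertices of degree $r-1$, and with all other degrees equal to $r$. If $H_1\vee H'$ is $T$-free and $H_2$ has at most $\mu$ vertices of degree $r+1$, then $e(H_2)=e(H')$.
\end{lem}

\begin{proof}
Let $s_v=d_{H_2}(v)-r$ and $\gamma=\mu-\one^{\top}s\ge0$. Then $\gamma-\tau=2e(H')-2e(H_2)$ is even. The absolute values of the negative entries of $s$ are at most $d$ and sum to at most $\gamma$. So $\|s\|^2\le\mu+d\gamma$. By \eqref{eq:ext} and Lemma~\ref{lem:join},
\[\mu-\gamma+\frac{\mu+d\gamma}{\lambda-d}\ge\Phi_r(H_2)\ge\Phi_r(H')\ge\mu-\tau+\frac{\mu}{\lambda+d}.\]
Rearranging gives
\[0.9\gamma\le\Bigl(1-\frac d{\lambda-d}\Bigr)\gamma\le\tau+\frac{2d\mu}{\lambda^2-d^2}\le\tau+0.1.\]
Thus $\gamma<2$, and $\gamma=\tau$ by parity.
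\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H^\circ$ be any nearly $d$-regular graph of order $p$.

Suppose first that $\kappa=\infty$. By Theorem~\ref{thm:embed}(a), both $K_l\vee H_2$ and $K_l\vee H^\circ$ are $T$-free. The first fact forces $H_1=K_l$. By Lemma~\ref{lem:count} with $r=d$ and $\mu=0$, the second gives $e(H_2)=\lfloor dp/2\rfloor$. So $H_2$ is nearly $d$-regular.

Now let $\kappa<\infty$, and put $y=\lambda-l+1$ and $z=\lambda-d+1$. Let $H^*$ be the graph from Lemma~\ref{lem:constr}. Then $K_l\vee H^*$ is $T$-free by Theorem~\ref{thm:embed}(a), and $\Phi_{d-1}(H^*)\ge M-\varepsilon'>0$. Since $w_{K_l}=l/y$, inequality \eqref{eq:ext} yields
\begin{equation}\label{eq:yz}
yz>lp.
\end{equation}

Let $H_1$ have $j$ non-edges. For $H_1$ and $r=l-1$, the vector $s$ has sum $-2j$ and satisfies $\|s\|^2\le2j(l-1)$. Hence
\begin{equation}\label{eq:beta}
w_{H_1}\le\frac ly(1-\beta),\qquad\text{where }\beta=\frac{2j}{ly}\Bigl(1-\frac{l-1}{y}\Bigr)\ge0.
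\end{equation}
Also $w_{H_2}\le p/(z-1)$. Multiplying and using \eqref{eq:yz}, we get $1\le(1-\beta)z/(z-1)$, that is, $\beta\le1/z$. As $2l+d\le m$,
\[2j\le\frac{ly^2}{(y-l+1)z}\le\frac{l\lambda^2}{(\lambda-2l)(\lambda-d)}\le\frac{l}{1-m/\lambda}<l+1.\]
So $j\le l/2$. We distinguish two cases.

\medskip
\emph{Case 1: $mS_\delta\subseteq H_2$.} By Theorem~\ref{thm:embed}(b), $H_1$ contains no core. By Lemma~\ref{lem:core}(b), $T$ is centered, $l$ is even, and $H_1=K_l^-$. Thus $w_{H_1}=l/(y+1)$, and so $(y+1)(z-1)\le lp<yz$. Since
\begin{equation}\label{eq:diff}
yz-(y+1)(z-1)=\delta-l,
\end{equation}
we have $\delta>l$, and $T$ is exceptional. The graph $K_l^-\vee H^\circ$ is $T$-free by Lemma~\ref{lem:core}(a) and Theorem~\ref{thm:embed}(a). As before, Lemma~\ref{lem:count} shows that $H_2$ is nearly $d$-regular.

\medskip
\emph{Case 2: $mS_\delta\not\subseteq H_2$.} Let $D$ be the set of vertices of degree $d$ in $H_2$, and let $D'$ be the set of those of degree less than $d-1$. Lemma~\ref{lem:M}(a) gives $|D|\le m\delta^2$. With $s_v=d_{H_2}(v)-(d-1)$ and $\Phi=\Phi_{d-1}(H_2)$, we have
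\begin{equation}\label{eq:Phi}
\Phi\le\sum_v\Bigl(s_v+\frac{s_v^2}{\lambda-d}\Bigr)\le2|D|-\frac{|D'|}2.
\end{equation}
On the other hand, \eqref{eq:yz} and \eqref{eq:beta} give $1=w_{H_1}w_{H_2}<(1-\beta)(1+\Phi/(pz))$. Hence $\Phi>\beta pz\ge0$.

If $j\ge1$, then $\beta\ge1/(ly)$, and $z\ge y/2$ gives $p<2l\Phi\le4lm\delta^2\le4m^3$. This is false, so $H_1=K_l$. Moreover $\Phi>0$ and \eqref{eq:Phi} give $|D'|\le4m\delta^2\le p-m\delta$. By Theorem~\ref{thm:embed}(b), $H_2$ is $\kappa S_\delta$-free, and so $|D|\le M$. Since $dM\le l\delta^3\le m^3$, Lemma~\ref{lem:count} applies with $r=d-1$, $\mu=M$ and $H'=H^*$. It gives $2e(H_2)=(d-1)p+M-\varepsilon'$.

We claim that $T$ is not exceptional in this case. Suppose that it is. Then $\kappa=2$ and $|D|\le d^2+1$. From $w_{K_l}w_{H_2}=1$ and \eqref{eq:Phi},
\[yz-lp=\frac{l\Phi}{z}\le\frac{2l(d^2+1)}{z-1}.\]
The graph $K_l^-\vee H^\circ$ is $T$-free and $\Phi_d(H^\circ)\ge-1$. So \eqref{eq:ext} gives $(y+1)(z-1)-lp\ge-l/(z-1)$. Subtracting and using \eqref{eq:diff}, we find
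\[\delta-l\le\frac{l(2d^2+3)}{z-1}\le\frac{2l\delta^2}{z-1}.\]
As $\delta\ge l+1$, we have $\delta\le(l+1)(\delta-l)$. Therefore $\lambda-d=z-1\le2l(l+1)\delta\le2lm$, contradicting $\lambda\ge50ml$.

\medskip
So Case 1 occurs exactly when $T$ is exceptional, and all the structural statements are proved. It remains to estimate $\lambda$. In each of (i)--(iii), $H_1$ is regular, say of degree $a$. Put $(r,\sigma)=(d,-\varepsilon)$ in (i) and (iii), and $(r,\sigma)=(d-1,M-\varepsilon')$ in (ii). The corresponding vector $s$ of $H_2$ has sum $\sigma$ and bounded norm, so $\Phi_r(H_2)=\sigma+O(n^{-1/2})$. Let $\lambda_0$ be the larger root of $(\xi-a)(\xi-r)=lp$. The equation $w_{H_1}w_{H_2}=1$ becomes
\[(\lambda-\lambda_0)(\lambda+\lambda_0-a-r)=(\lambda-a)(\lambda-r)-lp=\frac{l\,\Phi_r(H_2)}{\lambda-r}.\]
Both $\lambda$ and $\lambda_0$ equal $\sqrt{ln}+O(1)$. Hence $\lambda=\lambda_0+\sigma/(2n)+O(n^{-3/2})$, as required. If $\varepsilon=0$ in (i) or (iii), then $s=0$ and $\lambda=\lambda_0$. This value is attained by the $T$-free graph $H_1\vee H^\circ$ for every choice of $H^\circ$.
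\end{proof}

For $\varepsilon=1$ the nearly regular graphs are not all equally good. If $d=1$ there is only one. For odd $d\ge3$, call the vertex of degree $d-1$ in a nearly $d$-regular graph $H'$ of odd order its \emph{root}. To \emph{extend} $H'$, take a disjoint copy of $K_{d+1}$, delete an edge $uv$ from it, and join $u$ to the root of $H'$. The result is nearly $d$-regular with root $v$.

\begin{prop}\label{prop:chain}
In cases (i) and (iii) of Theorem~\ref{thm:main}, suppose that $\varepsilon=1$, $d\ge3$, and also $n\ge5d^8$. Then $H_2$ is obtained by repeated extension from a nearly $d$-regular graph of order at most $2d+1$.
\end{prop}

\begin{proof}
For a nearly $d$-regular graph $H$ with root $v$, put $\phi(H)=(\Lambda_H)_{vv}=\Phi_d(H)+1$. By \eqref{eq:ext}, $H_2$ maximizes $\phi$ among such graphs of order $p$. It suffices to show that a maximizer $H$ of odd order at least $2d+3$ is the extension of a maximizer.

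We have $\phi(H)=\sum_ic_i\lambda^{-i-1}$, where $c_i$ counts the closed walks of length $i$ at $v$. The values $c_0,c_1,c_2$ do not depend on $H$, and $c_i\le d^{i-1}$ for $i\ge1$. Since $\lambda\ge2d^4$, for $k\in\{3,4\}$ we get $\sum_{i>k}c_i\lambda^{k-i}\le d^k/(\lambda-d)<1$. So $H$ maximizes $(c_3,c_4)$ lexicographically.

Now $c_3\le(d-1)(d-2)$, with equality exactly when $N(v)$ is a clique. In that case each vertex of $N(v)$ has one neighbor outside $N[v]$, and $c_4=\sum_u|N(u)\cap N(v)|^2$ is largest exactly when these neighbors coincide. These two conditions say that the graph is an extension. Extensions of the given order exist, because nearly $d$-regular graphs exist for all odd orders at least $d+2$. So $H$ is the extension of some $H'$.

Let $A_0$ be the adjacency matrix of $K_{d+1}-uv$, and let $E_{uu}$ be the matrix unit at $u$. Taking a Schur complement shows that $\phi(H)$ is the $(v,v)$ entry of $(\lambda I-A_0-\phi(H')E_{uu})^{-1}$. By its power series, this entry is strictly increasing in $\phi(H')$. So $H'$ is a maximizer too.
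\end{proof}

\subsection{Proofs of Theorem~\ref{thm:moore} and Corollary~\ref{cor:ES}}

\begin{proof}[Proof of Theorem~\ref{thm:moore}]
The statements about $M$ in (a) and (c) follow from Lemma~\ref{lem:M}. We keep the notation of Case 2 above, where $|D|\le M$ and $\one^{\top}s=M-\varepsilon'$.

If $\varepsilon'=0$, then $|D|=M$ and $D'=\emptyset$. So $\Phi\le M+M/(\lambda-d)$, or equivalently
\[w_{H_2}\le\frac{M}{\lambda-d}+\frac{p-M}{\lambda-d+1}.\]
The right side is the value of $w$ for the disjoint union of a $d$-regular graph of order $M$ and a $(d-1)$-regular graph of order $p-M$. For the values of $\delta$ listed in (a), the first graph can be taken to consist of $\kappa-1$ Moore graphs or Elspas graphs. The second exists because $\varepsilon'=0$. The join of this union with $K_l$ is $T$-free, so \eqref{eq:ext} forces equality above. The equation $w_{K_l}w_{H_2}=1$ is now the one stated in (a). By monotonicity it has no root larger than $\lambda$.

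For (b), we have $M=(\kappa-1)(d^2+1)$. If $d$ is odd, then $\varepsilon'=0$. So $\varepsilon'=1$ is possible only for $d=2$. In that case either $|D|=M$, or $|D|=M-1$ and $D'=\emptyset$. Since $\lambda>10l\ge2M$, the second option would give
\[\Phi\le M-1+\frac{M-1}{\lambda-2}<M-1+\frac{M+1}{\lambda+2}\le\Phi_1(H^*),\]
contradicting \eqref{eq:ext}. So $|D|=M$ in all cases. By Lemma~\ref{lem:M}(a), $D$ forms $\kappa-1$ components that are Moore graphs. By the edge count, the rest of $H_2$ is nearly $(d-1)$-regular.

Conversely, all graphs listed in (b) are $T$-free by Theorem~\ref{thm:embed}(a). They have the same spectral radius by Lemma~\ref{lem:join}, since $Z$ is either regular or a matching together with one isolated vertex. So they are all extremal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ES}]
Suppose that $\lambda(G)\ge\lambda(G^*)$ and that $G$ misses a tree $T$ of order $m$. We show that $G\cong G^*$. Since $\Delta(G)\ge\lambda(G)\ge\sqrt{k(n-k)}>3m$, the tree is not a star. So $T\in\tmld$ with $1\le l\le k$. If $l<k$, then Lemma~\ref{lem:level} gives $k(n-k)-3m\sqrt{kn}\le(k-1)n$, which is false for $n\ge2000m^3$. Hence $l=k$.

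If $\delta=1$, every graph in $\SPEX(n,T)$ contains $K_{k,n-k}$ by Theorem~\ref{thm:bip} and has no edge inside the large side. It is therefore a subgraph of $S_{n,k}$.

If $\delta\ge2$, then $m=2k+3$ and all vertices of $A$ have degree $2$. Two of them with a common neighbor give an exchange of cost $2$, and $T$ is not exceptional because $\delta\le l$. So $\SPEX(n,T)=\{S^+_{n,k}\}$ by Theorem~\ref{thm:moore}(b).

In both cases every extremal graph is a subgraph of $G^*$. Thus $\lambda(G)\le\spex(n,T)\le\lambda(G^*)\le\lambda(G)$. So $G$ is extremal, and it is a subgraph of the connected graph $G^*$ with the same spectral radius. Hence $G\cong G^*$.
\end{proof}

\end{document}
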